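\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}

\title[Gaussian images and face numbers]{Gaussian images of polytopes, log-concavity and dips of face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex polytope, $f$-vector, log-concavity, unimodality, Gaussian image, absorption probability, Minkowski weight, hard Lefschetz theorem}
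\subjclass[2020]{Primary: 52B05; Secondary: 52A22, 52B11, 14M25.}

\begin{abstract}
Let $f_0,\dots,f_{d-1}$ be the face numbers of an arbitrary convex $d$-polytope. Werner conjectured that this sequence is log-concave for $d\leq 7$. We prove the conjecture for $d=5$ and disprove it for $d=6,7$. We also determine how far the sequence can be from unimodal in every even dimension $d=2m\geq 8$: for $i<k<j$, the infimum of $f_k/\min(f_i,f_j)$ equals $(m+1)/\binom{m}{\lfloor m/2\rfloor}$. For $d=2m+1\geq7$ we find the infimum up to the factor $(m+2)/(m+1)$. For $d=7$ this gives the lower bound $8/9$, which falls short of unimodality. The proofs compare the Gaussian images of the cone over the polytope with those of the dual cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Consider a convex polytope $P$ of dimension $d$, and let $f_k=f_k(P)$ be the number of its $k$-dimensional faces. The sequence $(f_0,\dots,f_{d-1})$ is called the \emph{$f$-vector} of $P$. It is \emph{log-concave} if
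\begin{equation}\label{eq:lc}
f_k^2\geq f_{k-1}f_{k+1},\qquad k\in\{1,\dots,d-2\},
\end{equation}
and \emph{unimodal} if it has the weaker property
\begin{equation}\label{eq:uni}
f_k\geq \min(f_i,f_j),\qquad 0\leq i<k<j\leq d-1.
\end{equation}
The conjecture that~\eqref{eq:uni} always holds is attributed to Motzkin. It is false even for simplicial polytopes, see Bj\"orner~\cite{bjorner81}. For general polytopes it fails already in dimension $8$, where a counterexample is obtained by gluing a cyclic polytope to its dual; see~\cite{eckhoff} and~\cite[Section~8.6]{ziegler_book}. A survey of the possible shapes of $f$-vectors is given in~\cite{ziegler_shapes}.

\subsection{Known inequalities}
For $d\leq4$ all $f$-vectors are concave, and hence log-concave. Kalai~\cite{kalai} proved that every $5$-polytope satisfies
\begin{equation}\label{eq:kalai}
3f_2\geq 2f_1+2f_3.
\end{equation}
This gives~\eqref{eq:uni} for $d=5$, and also~\eqref{eq:lc} for $d=5$ and $k=2$. Werner~\cite{werner} collected these facts in 2005 and conjectured that~\eqref{eq:lc} holds for all polytopes of dimension $d\leq7$. The cases $d=5,6,7$ were left open there.

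In higher dimensions one may ask how deep a dip of an $f$-vector can be. That is, one asks for the number
\[
\delta_d:=\inf\frac{f_k(P)}{\min(f_i(P),f_j(P))},
\]
where the infimum is over all $d$-polytopes $P$ and all $0\leq i<k<j\leq d-1$. The closest earlier result is due to Hinman~\cite{hinman}. Put
\begin{equation}\label{eq:rho}
\rho(d,k):=\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right].
\end{equation}
Using angle sums, Hinman showed that $f_k\geq\rho(d,k)f_0$. He deduced~\eqref{eq:uni} for $i=0$ and $j=d-1$, which answered a question of B\'ar\'any. We know of no published positive lower bound for $\delta_d$ with $d\geq7$.

\subsection{Gaussian images of cones}
G\"otze, Kabluchko and Zaporozhets~\cite{GKZ} study a convex cone $C$ through its image under a standard Gaussian matrix. The kernel of the matrix is a uniform random subspace, and the image is the whole space when this kernel passes through the interior of $C$. The probability of this \emph{absorption} event is therefore a Grassmann angle of $C$ in the sense of Gr\"unbaum~\cite{grunbaum}.

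We also consider Gaussian images, namely those of the cone over $P$, but we record linear relations among the images of the faces instead of angles. The numbers of such relations are almost surely constant, so they may be computed on the absorption event. On that event the image of the boundary of $C$ is a complete projective fan, and Karu's hard Lefschetz theorem~\cite{karu} applies to it. Exchanging the kernel with the row space then allows us to add the estimates for $P$ to those for its dual.

Our purpose is to settle Werner's conjecture in this way and to compute $\delta_d$ for all even $d\geq8$.

\section{Notation}

\subsection{Polytopes and cones}
Throughout, $P\subset\R^d$ is a $d$-polytope, $n:=d+1$, and
\[
C:=\pos(P\times\{1\})\subset\R^n .
\]
The cone $C$ has $f_{j-1}$ faces of dimension $j$, where $f_{-1}=f_d=1$. Let $\Sigma$ be the fan of all faces of $C$ other than $C$ itself. We write $\tau\lessdot\sigma$ if $\tau$ is a facet of $\sigma$. In this case $u_{\sigma/\tau}$ is the unit vector in $\lin\sigma$ which is orthogonal to $\tau$ and points into $\sigma$. Linear forms are identified with vectors by the scalar product.

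The dual cone $C^*:=\{y:\langle x,y\rangle\geq0\text{ for all }x\in C\}$ is, up to a linear isomorphism, the cone over a polytope $P^*$ dual to $P$. For $0\leq j\leq d$ put
\[
\zeta_j=\zeta_j(P):=f_{j-1}-f_{j-2}+\dots+(-1)^jf_{-1}.
\]
By this definition and Euler's relation,
\begin{equation}\label{eq:zeta}
f_k=\zeta_k+\zeta_{k+1},\qquad \zeta_j(P^*)=\zeta_{d-j}(P).
\end{equation}
We set $\binom ik:=0$ for all integers $i<k$, including the negative ones.

\subsection{Gaussian images}
Let $A$ be an $n\times n$ matrix with independent standard Gaussian entries and with rows $\theta_1,\dots,\theta_n$. The first $r$ rows define a map $A_r:\R^n\to\R^r$. By~\cite[Proposition~5.7]{GKZ}, almost surely
\begin{equation}\label{eq:general}
\dim A_r\sigma=\min(r,\dim\sigma)\quad\text{for all $r$ and all faces $\sigma$ of $C$.}
\end{equation}
By~\cite[Lemma~5.1]{GKZ}, the absorption event $\{A_dC=\R^d\}$ almost surely coincides with the event that the line $\ker A_d$ meets $\Int C$. By~\cite[Theorem~3.1]{GKZ},
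\begin{equation}\label{eq:absorb}
\P[A_dC=\R^d]=\gamma_d(C)>0,
\end{equation}
where the Grassmann angle $\gamma_d(C)$ is twice the solid angle of $C$.

\subsection{Balanced weights}
Let $1\leq j\leq d$ and $j-1\leq r\leq n$. A real function $w$ on the $j$-dimensional faces of $C$ is \emph{balanced in $\R^r$} if
\begin{equation}\label{eq:balanced}
\sum_{\sigma:\,\tau\lessdot\sigma}w(\sigma)\,A_ru_{\sigma/\tau}\in A_r\lin\tau
\end{equation}
for every face $\tau$ of dimension $j-1$. For $r=n$ this is the condition defining McMullen's weights~\cite{mcmullen} and the Minkowski weights of Fulton and Sturmfels~\cite{FS}. For simplicial $P$ it gives Lee's stresses~\cite{lee}.

Let $h_r(j)$ be the dimension of the space of such functions. We shall see in Section~\ref{sec:weights} that it is almost surely constant and that $h_j(j)=\zeta_j$. The numbers
\begin{equation}\label{eq:eta}
\eta_j=\eta_j(C):=h_j(j)-h_{j+1}(j),\qquad 1\leq j\leq d,
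\end{equation}
will connect $C$ with $C^*$.

\section{Main results}

\subsection{Log-concavity}
We start with a linear inequality in dimension five.

\begin{theorem}\label{thm:five}
Every $5$-polytope satisfies
\begin{equation}\label{eq:five}
2f_2\leq 8f_1-15f_0+11.
\end{equation}
\end{theorem}

We prove it in Section~\ref{sec:odd}. The coefficients $8$ and $15$ are optimal, see Section~\ref{ex:five}. The theorem leads to a complete answer to Werner's conjecture.

\begin{corollary}\label{cor:werner}
The $f$-vectors of all $d$-polytopes are log-concave if and only if $d\leq5$. For $d=5$ we have $f_k^2\geq\frac32f_{k-1}f_{k+1}$ for $k=1,2,3$.
\end{corollary}

\begin{proof}
Let $d=5$. Since $f_0\geq6$, inequality~\eqref{eq:five} gives $f_2\leq4f_1-6f_0$. Hence
\[
f_0f_2\leq 4f_0f_1-6f_0^2=\tfrac23f_1^2-\tfrac23(f_1-3f_0)^2\leq\tfrac23f_1^2 .
\]
The case $k=3$ follows by duality, and~\eqref{eq:kalai} gives $f_2^2\geq\frac{16}9f_1f_3$. For $d\leq4$ see~\cite{werner}. Elementary counterexamples for all $d\geq6$ are given in Section~\ref{ex:stacked}.
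\end{proof}

\subsection{The depth of dips}
The next theorem is a counterpart of~\eqref{eq:kalai} in even dimensions. Like~\eqref{eq:kalai}, it is asymptotically tight for cyclic polytopes and for their duals at the same time.

\begin{theorem}\label{thm:middle}
Every polytope of dimension $d=2m\geq6$ satisfies
\begin{equation}\label{eq:middle}
\zeta_{m-1}+\zeta_{m+1}\leq(m-1)\zeta_m .
\end{equation}
\end{theorem}

In dimension six it shows that log-concavity can fail only at $k=1$ and $k=4$.

\begin{corollary}
Every $6$-polytope satisfies $f_2^2>f_1f_3$ and $f_3^2>f_2f_4$.
\end{corollary}

\begin{proof}
Since $f_1\geq3f_0$, we have $f_1\leq\frac32\zeta_2$. By~\eqref{eq:zeta} and~\eqref{eq:middle}, $f_3\leq3\zeta_3-\zeta_2$. Therefore
\[
f_2^2-f_1f_3\geq(\zeta_2+\zeta_3)^2-\tfrac32\zeta_2(3\zeta_3-\zeta_2)
=\zeta_3^2-\tfrac52\zeta_2\zeta_3+\tfrac52\zeta_2^2>0 .
\]
The second inequality is dual to the first.
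\end{proof}

The main consequence of~\eqref{eq:middle} is the exact value of $\delta_d$.

\begin{theorem}\label{thm:dips}
For every $m\geq4$,
\begin{equation}\label{eq:dips_even}
\delta_{2m}=\frac{m+1}{\binom{m}{\lfloor m/2\rfloor}} .
\end{equation}
For every $m\geq3$,
\begin{equation}\label{eq:dips_odd}
\frac{m+1}{\max_k\rho(2m+1,k)}\leq\delta_{2m+1}\leq\frac{m+2}{\max_k\rho(2m+1,k)} .
\end{equation}
\end{theorem}

For instance, $\delta_8=5/6$ and $\delta_{10}=3/5$. In even dimensions, the classical counterexamples to Motzkin's conjecture thus have the deepest possible dips. Theorems~\ref{thm:middle} and~\ref{thm:dips} are proved in Section~\ref{sec:dips}.

\subsection{Dimension seven}
Theorem~\ref{thm:dips} and the example in Section~\ref{ex:sum} give $8/9\leq\delta_7\leq1$. The next result identifies the obstruction to a sharp inequality in the middle. Put
\[
\beta(C):=\zeta_2-\eta_2-\eta_3 .
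\]
This number is non-negative by~\eqref{eq:complex} below.

\begin{theorem}\label{thm:seven}
Every $7$-polytope satisfies
\[
2f_3>f_2+f_4-\min(\beta(C),\beta(C^*)).
\]
If all $3$-faces of $P$ are simplices, then $\beta(C)=0$. In particular, $2f_3>f_2+f_4$ whenever $P$ or $P^*$ has this property.
\end{theorem}

The proof is in Section~\ref{sec:odd}.

\begin{remark}
We have not been able to remove the term $\min(\beta(C),\beta(C^*))$. Thus we do not decide whether all $7$-polytopes have unimodal $f$-vectors, and we do not close the gap in~\eqref{eq:dips_odd}.
\end{remark}

\section{Examples}

Let $Z_d(N)$ denote the cyclic $d$-polytope with $N$ vertices. We use the following construction, see~\cite{werner} and~\cite[p.~274]{ziegler_book}. If $Q$ is a simplicial and $Q'$ a simple $d$-polytope, $d\geq3$, then their \emph{connected sum} is a $d$-polytope $Q\#Q'$ with
\[
f_k(Q\#Q')=f_k(Q)+f_k(Q'),\qquad 1\leq k\leq d-2.
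\]
For $k=0$ and $k=d-1$ the right-hand side has to be decreased by $1$.

\subsection{Example I: A cyclic polytope glued to its dual}\label{ex:sum}
As $N\to\infty$, the middle entries of the $h$-vector of $Z_d(N)$ dominate the others. Hence $f_k(Z_d(N)^*)/f_0(Z_d(N)^*)\to\rho(d,k)$. For $d=2m$ it follows that $(\zeta_{m-1},\zeta_m,\zeta_{m+1})$ is asymptotically proportional to $(m-1,1,0)$ for $Z_d(N)^*$ and to $(0,1,m-1)$ for $Z_d(N)$. Both triples give equality in~\eqref{eq:middle}.

The $f$-vector of $Z_d(N)\#Z_d(N)^*$ is asymptotically proportional to
\[
\big(\rho(d,k)+\rho(d,d-1-k)\big)_{k=0}^{d-1}.
\]
For $d=7$ and $d=8$ this is a multiple of
\[
(2,7,10,10,10,7,2)\qquad\text{and}\qquad(1,4,6,5,5,6,4,1),
\]
respectively. In general, the entry with $k=m$ equals $m+1$ if $d=2m$, and $m+2$ if $d=2m+1$. For $d\geq7$ there is an entry of size at least $\max_k\rho(d,k)$ on each side of it. This proves the upper bounds in Theorem~\ref{thm:dips}, as well as $\delta_7\leq1$.

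\subsection{Example II: Stacking on a cyclic polytope}\label{ex:stacked}
Let $d\geq6$, so that any three vertices of $Z_d(N)$ span a face. Starting with $Z_d(N)$, place a flat pyramid over a facet, and do this $N^2$ times. The resulting simplicial polytope has
\[
f_0=N+N^2,\qquad f_1=\binom N2+dN^2,\qquad f_2=\binom N3+\binom d2N^2 .
\]
Thus $f_0f_2$ has order $N^5$, while $f_1^2$ has order $N^4$. So~\eqref{eq:lc} fails for large $N$.

\subsection{Example III: Truncated simplices}\label{ex:five}
Cutting off a vertex $t$ times in succession turns the $5$-simplex into a simple polytope $Q_t$ with
\[
(f_0,f_1,f_2)=(6+4t,\,15+10t,\,20+10t).
\]
For these polytopes $2f_2=8f_1-15f_0+10$. For $Z_5(N)$ we have $f_0=N$, $f_1\sim N^2/2$ and $f_2\sim2N^2$. Hence in~\eqref{eq:five} one can neither increase $15$ nor decrease $8$.

For $Z_5(N)\#Q_t$ with $t\sim N^2/10$, the ratio $f_1^2/(f_0f_2)$ tends to $15/8$. By~\eqref{eq:five}, no sequence of $5$-polytopes with $f_0\to\infty$ has a smaller limit.

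\vskip 10pt
We now turn to the proofs, beginning with the facts about balanced weights that all of them use.

\section{Properties of balanced weights}\label{sec:weights}

\subsection{A graded module}
Let $R$ be the ring of polynomials on $\R^n$, with linear forms in degree $1$. For a face $\tau$, let $R_\tau\subset R$ be the subring generated by the forms $\langle v,\cdot\rangle$ with $v\in\lin\tau$.

For faces $\tau\subset\sigma$ consider the cone
\[
D_{\tau,\sigma}:=\{y\in\lin\sigma\cap\tau^\perp:\langle x,y\rangle\geq0\text{ for all }x\in\sigma\}
\]
of dimension $\dim\sigma-\dim\tau$, and put
\[
\mu_{\tau,\sigma}(x):=\int_{D_{\tau,\sigma}}e^{-\langle x,y\rangle}\,dy,\qquad x\in\relint\sigma .
\]
In particular, $\mu_{\sigma,\sigma}=1$. Triangulating $D_{\tau,\sigma}$ without new rays shows that $\mu_{\tau,\sigma}$ extends to a rational function on $\lin\sigma$. It is non-zero and homogeneous of degree $\dim\tau-\dim\sigma$, and its poles lie in the linear hulls of the facets of $\sigma$. For $\tau\not\subset\sigma$ put $\mu_{\tau,\sigma}:=0$.

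The ring $R$ acts by multiplication on families of rational functions indexed by $\sigma\in\Sigma$. Let $M$ be the $R$-module generated by the families
\[
e_\tau:=(\mu_{\tau,\sigma})_{\sigma\in\Sigma},\qquad\tau\in\Sigma,
\]
graded by $\deg e_\tau=\dim\tau$. For rational polytopes this is the equivariant Chow group of a toric variety, written in terms of equivariant multiplicities, see Brion~\cite{brion}. A related module of distributions was studied by Tveiten~\cite{tveiten}. We verify the properties we need directly.

\begin{proposition}\label{prop:basis}
If a linear form $\chi$ vanishes on $\tau\in\Sigma$, then
\begin{equation}\label{eq:relation}
\chi e_\tau=\sum_{\tau'\in\Sigma:\,\tau\lessdot\tau'}\chi(u_{\tau'/\tau})\,e_{\tau'} .
\end{equation}
Every element of $M$ can be written uniquely as $\sum_{\tau\in\Sigma}p_\tau e_\tau$ with $p_\tau\in R_\tau$.
\end{proposition}

\begin{proof}
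Compare the $\sigma$-components in~\eqref{eq:relation}. Both vanish unless $\sigma$ strictly contains $\tau$. In that case, the facets of $D_{\tau,\sigma}$ are the cones $D_{\tau',\sigma}$ with $\tau\lessdot\tau'\subset\sigma$, and their inner unit normals are $u_{\tau'/\tau}$. Let $v$ be the projection of $\chi$ on $\lin\sigma$. The divergence theorem for the field $y\mapsto e^{-\langle x,y\rangle}v$ on $D_{\tau,\sigma}$ gives~\eqref{eq:relation}.

Every linear form is the sum of a form in $R_\tau$ and a form vanishing on $\tau$. So the representation exists by~\eqref{eq:relation} and descending induction on $\dim\tau$. If $\tau$ is minimal with $p_\tau\neq0$, then the $\tau$-component of the sum is the restriction of $p_\tau$ to $\lin\tau$, which is non-zero. This proves uniqueness.
\end{proof}

Put
\[
M^{(r)}:=M/(\theta_1,\dots,\theta_r)M,\qquad h_r(j):=\dim M^{(r)}_j .
\]
Proposition~\ref{prop:first} will show that this agrees with the earlier meaning of $h_r(j)$. By definition,
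\begin{equation}\label{eq:rank}
h_r(j)-h_{r+1}(j)=\operatorname{rank}\big(\theta_{r+1}:M^{(r)}_{j-1}\to M^{(r)}_j\big).
\end{equation}

The numbers $h_r(j)$, and the ranks of the powers of $\theta_{r+1}$ on $M^{(r)}_j$, are determined by ranks of matrices depending polynomially on $A$. So they are almost surely constant. In view of~\eqref{eq:absorb}, \emph{it suffices to prove any inequality between them on the absorption event}. There we have the following estimate, whose proof occupies Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:growth}
The module $M$ is generated in degrees at most $d/2$. Suppose that $A$ is invertible and $A_dC=\R^d$. Let $0\leq r\leq d-1$, put $k:=d-1-r$, and define
\[
T_a(j):=\sum_{b=a}^{d-a}\binom{j-b+k}{k},\qquad 0\leq a\leq\lfloor d/2\rfloor .
\]
Then every graded quotient $N$ of $M^{(r)}$ satisfies
\begin{equation}\label{eq:growth}
\dim N_{j'}\leq\max_a\frac{T_a(j')}{T_a(j)}\cdot\dim N_j,\qquad\lfloor d/2\rfloor\leq j\leq j' .
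\end{equation}
\end{lemma}

\begin{corollary}\label{cor:growth}
In the setting of Lemma~\ref{lem:growth}, let $k\geq1$, $j\geq\lfloor d/2\rfloor$ and $c:=2(j+k)-d$. Then
\[
\dim N_{j+1}\leq\Big(1+\frac{\rho(c,k-1)}{\rho(c,k)}\Big)\dim N_j .
\]
\end{corollary}

\begin{proof}
For an interval of integers $I$ symmetric about $c/2$ we have
\[
T_a(j)=\sum_{i\in I}\binom ik,\qquad T_a(j+1)-T_a(j)=\sum_{i\in I}\binom i{k-1}.
\]
Let $t\geq0$ be such that $c/2\pm t$ are integers, and put $w_\pm:=\binom{c/2\pm t}{k-1}$. Since $\lceil c/2\rceil\geq k$, both $w_+$ and $\rho(c,k)$ are positive. The identity $k\binom ik=(i-k+1)\binom i{k-1}$ gives
\[
\frac{\binom{c/2+t}{k}+\binom{c/2-t}{k}}{w_++w_-}
=\frac1k\Big(\frac c2-k+1+t\,\frac{w_+-w_-}{w_++w_-}\Big).
\]
The right-hand side is non-decreasing in $t$. For the smallest $t$ it equals $\rho(c,k)/\rho(c,k-1)$. Summing over $I$ and applying~\eqref{eq:growth} gives the claim.
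\end{proof}

\subsection{Images of low dimension}
Let $\sigma\in\Sigma$ have dimension $r+1$. By~\eqref{eq:general}, $\ker A_r\cap\lin\sigma$ is a line which lies in the linear hull of no facet of $\sigma$. Choose a vector $x_\sigma$ spanning it. Evaluation of the $\sigma$-component at $x_\sigma$ is a linear functional
\[
\operatorname{ev}_\sigma:M^{(r)}\to\R .
\]
The line is uniformly distributed in $\lin\sigma$. Hence, almost surely,
\begin{equation}\label{eq:ev}
\theta_{r+1}(x_\sigma)\neq0,\qquad\text{and}\qquad
\operatorname{ev}_\sigma(e_\tau)\neq0\iff\tau\subset\sigma .
\end{equation}

Orient all faces of $C$. For $\tau\lessdot\sigma$, let $[\sigma:\tau]=\pm1$ be the sign of a positive basis of $\lin\tau$ followed by $u_{\sigma/\tau}$. These signs define the augmented cellular chain complex of $P$, which is exact. Thus its space $Z_j$ of cycles on the $j$-dimensional faces of $C$ has dimension $\zeta_j$. For a $j$-form $\omega$, let $\omega(\sigma)$ be its value on a positive orthonormal basis of $\lin\sigma$.

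\begin{proposition}\label{prop:first}
Let $1\leq j\leq d$. Almost surely, the following statements hold.
\begin{enumerate}
\item[(a)] For $r\geq j-1$, the dual space of $M^{(r)}_j$ is the space of weights on $j$-dimensional faces which are balanced in $\R^r$.
\item[(b)] $h_{j-1}(j)=f_{j-1}$ and $h_j(j)=\zeta_j$.
\item[(c)] If $j\leq d-1$, then multiplication by $\theta_{j+1}$ is injective on $M^{(j)}_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\dim\tau\leq j-1$, then by~\eqref{eq:general} every linear form is congruent modulo $\theta_1,\dots,\theta_{j-1}$ to a form vanishing on $\tau$. By~\eqref{eq:relation} and induction on $i\leq j$, the space $M^{(j-1)}_i$ is therefore spanned by the $e_\sigma$ with $\dim\sigma=i$. For $i=j$ these elements are independent by~\eqref{eq:ev}. Hence $h_{j-1}(j)=f_{j-1}$.

For the same reason, passing from $M^{(j-1)}_j$ to $M^{(r)}_j$ amounts to factoring out the elements $\chi e_\tau$, where $\dim\tau=j-1$ and $\chi\in\lin(\theta_1,\dots,\theta_r)\cap\tau^\perp$. By~\eqref{eq:relation}, a weight annihilates these elements exactly when~\eqref{eq:balanced} holds. This proves~(a).

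Let $\omega:=\theta_1\wedge\dots\wedge\theta_j$. By~\eqref{eq:general}, $\omega(\sigma)\neq0$ for all faces $\sigma$ of dimension $j$. Inserting a positive orthonormal basis of $\lin\tau$ into the first $j-1$ arguments of $\omega$ gives a linear form $\chi_{\tau,\omega}$. It spans the line $\lin(\theta_1,\dots,\theta_j)\cap\tau^\perp$, and
\begin{equation}\label{eq:chi}
\chi_{\tau,\omega}(u_{\sigma/\tau})=[\sigma:\tau]\,\omega(\sigma).
\end{equation}
So $w$ is balanced in $\R^j$ if and only if the pointwise product $w\omega$ lies in $Z_j$. This proves~(b).

By~(b) and~\eqref{eq:rank}, the map in~(c) has rank $f_j-\zeta_{j+1}=\zeta_j=h_j(j)$.
\end{proof}

The next property is what allows us to combine information on $P$ and $P^*$. It is in the spirit of the classical correspondence between stresses and parallel redrawings of plane frameworks.

\begin{proposition}\label{prop:dual}
For $1\leq j\leq d$ we have $\eta_j(C)=\eta_{n-j}(C^*)$.
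\end{proposition}

\begin{proof}
Let $\omega$ be as above, let $\omega':=\theta_1\wedge\dots\wedge\theta_{j-1}\wedge\theta_{j+1}$, and put $g(\sigma):=\omega'(\sigma)/\omega(\sigma)$. Let $\dim\tau=j-1$. Modulo $\theta_1,\dots,\theta_{j-1}$, the forms $\chi_{\tau,\omega}$ and $\chi_{\tau,\omega'}$ are non-zero multiples of $\theta_j$ and $\theta_{j+1}$. So they form a basis of $\lin(\theta_1,\dots,\theta_{j+1})\cap\tau^\perp$.

By~\eqref{eq:chi} and its analogue for $\omega'$, a weight $w$ is balanced in $\R^{j+1}$ if and only if both $z:=w\omega$ and $gz$ lie in $Z_j$. Consequently, $\eta_j(C)$ is the rank of the bilinear form
\begin{equation}\label{eq:form}
Z_j\times Z_j^\perp\to\R,\qquad(z,z')\mapsto\sum_{\sigma}g(\sigma)z(\sigma)z'(\sigma).
\end{equation}

The faces of $C^*$ of dimension $n-j$ are the cones $\sigma^\diamond:=C^*\cap\sigma^\perp$. Orient them so that a positive basis for $\sigma$ followed by one for $\sigma^\diamond$ is positive in $\R^n$. For $\tau\lessdot\sigma$ we have $u_{\tau^\diamond/\sigma^\diamond}=u_{\sigma/\tau}$. Hence the boundary maps of $C^*$ are the transposes of those of $C$, up to a sign in each degree. By exactness, the space of cycles of $C^*$ in degree $n-j$ is $Z_j^\perp$.

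Let $\theta_1^*,\dots,\theta_n^*$ be the basis dual to $\theta_1,\dots,\theta_n$, and let $A'$ be the matrix with rows $\theta_n^*,\dots,\theta_1^*$. Thus the row space of $A'_{n-r}$ is $\ker A_r$. The map $A\mapsto A'$ is a diffeomorphism of the set of invertible matrices. So the almost sure value $\eta_{n-j}(C^*)$ may be computed with $A'$. The Hodge star satisfies $(*\omega)(\sigma^\diamond)=\omega(\sigma)$, and
\[
*\omega=\det A\cdot\theta^*_{j+1}\wedge\theta^*_{j+2}\wedge\dots\wedge\theta_n^*,\qquad
*\omega'=-\det A\cdot\theta^*_{j}\wedge\theta^*_{j+2}\wedge\dots\wedge\theta_n^* .
\]
So the function which replaces $g$ for $C^*$, $A'$ and degree $n-j$ is $-g$. The form~\eqref{eq:form} for $C^*$ is therefore the negative transpose of the form for $C$, and the ranks agree.
\end{proof}

\begin{proposition}\label{prop:second}
For $1\leq j\leq d-1$,
\begin{equation}\label{eq:complex}
\eta_j+\eta_{j+1}\leq\zeta_j .
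\end{equation}
If $j\leq d-2$, then the kernel $K$ of $\theta_{j+2}:M^{(j+1)}_j\to M^{(j+1)}_{j+1}$ is a submodule of $M^{(j+1)}$. The quotient $N:=M^{(j+1)}/K$ satisfies
\begin{equation}\label{eq:N}
\dim N_j=\eta_{j+1},\qquad\dim N_{j+1}=\zeta_{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:rank}, the map in the statement has rank $\eta_{j+1}$. Its domain has dimension $h_{j+1}(j)=\zeta_j-\eta_j$, which gives~\eqref{eq:complex}.

Let $j\leq d-2$. For every linear form $\chi$, the subspace $\chi K\subset M^{(j+1)}_{j+1}$ is annihilated by $\theta_{j+2}$. It is zero by Proposition~\ref{prop:first}(c). Hence $K$ is a submodule concentrated in degree $j$, and~\eqref{eq:N} follows.
\end{proof}

\section{Proofs of Theorem~\ref{thm:middle} and Theorem~\ref{thm:dips}}\label{sec:dips}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Apply Corollary~\ref{cor:growth} to the module $N$ of Proposition~\ref{prop:second} with $j=m$. Here $r=m+1$, $k=m-2\geq1$ and $c=2m-4$. We obtain
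\[
\zeta_{m+1}\leq(m-1)\,\eta_{m+1}.
\]
By~\eqref{eq:zeta} and Proposition~\ref{prop:dual} with $n=2m+1$, the same inequality for $C^*$ reads
\[
\zeta_{m-1}\leq(m-1)\,\eta_m .
\]
Adding the two and using~\eqref{eq:complex} gives~\eqref{eq:middle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dips}]
The upper bounds were obtained in Section~\ref{ex:sum}. Let $d\geq7$, $m:=\lfloor d/2\rfloor$ and $\rho_{\max}:=\max_k\rho(d,k)$.

Let $1\leq k\leq\lceil d/2\rceil-1$. Apply Corollary~\ref{cor:growth} to $N=M^{(j)}$ with $j=r=d-1-k$, so that $c=d-2$. Here $\dim N_j=\zeta_j$ and $\dim N_{j+1}=\zeta_j+\zeta_{j+1}$, whence
\[
\zeta_{d-k}\leq\frac{\rho(d-2,k-1)}{\rho(d-2,k)}\,\zeta_{d-1-k}.
\]
Applied to $P^*$, this says that the numbers
\[
q_k:=\frac{\zeta_{k+1}}{\rho(d-2,k)},\qquad0\leq k\leq\lceil d/2\rceil-1,
\]
are non-decreasing. Since $\rho(d,k)=\rho(d-2,k)+\rho(d-2,k-1)$, relation~\eqref{eq:zeta} yields
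\begin{equation}\label{eq:sandwich}
\rho(d,k)\,q_{k-1}\leq f_k\leq\rho(d,k)\,q_k,\qquad1\leq k\leq\lceil d/2\rceil-1 .
\end{equation}
Put $l:=\lceil d/2\rceil-2$, $q:=q_l(P)$ and $q^*:=q_l(P^*)$. Using also $f_0\leq f_1$ and duality, we get
\begin{equation}\label{eq:sides}
f_i\leq\rho_{\max}\,q\quad\text{for }i\leq l,\qquad
f_j\leq\rho_{\max}\,q^*\quad\text{for }j\geq d-1-l .
\end{equation}

Now fix $i<k<j$ and put $t:=\min(f_i,f_j)$. We have to show that
\begin{equation}\label{eq:goal}
f_k\geq(m+1)\,t/\rho_{\max}.
\end{equation}
By duality we may assume that $k\leq l+1$. The number $\rho(d,l)$ equals $\binom m2$ for even $d$, and $m(m+3)/4$ for odd $d$. As $d\geq7$, in both cases
\begin{equation}\label{eq:rho_l}
m+1\leq\rho(d,l)\leq\rho_{\max}.
\end{equation}

\emph{Case 1: $k\leq l$.} Since $f_0\leq f_1$, it suffices to treat $i\geq1$. The sequence $\rho(d,\cdot)$ is unimodal, because its generating polynomial is $(1+x)^m$ or $(1+x)^m(1+x/2)$. By~\eqref{eq:sandwich} and~\eqref{eq:rho_l},
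\[
\frac{f_k}{f_i}\geq\frac{\rho(d,k)}{\rho(d,i)}\geq\min\Big(1,\frac{\rho(d,l)}{\rho(d,i)}\Big)\geq\frac{m+1}{\rho_{\max}} .
\]

\emph{Case 2: $d=2m+1$ and $k=m$.} Here $l=m-1$, $\zeta_m=\frac{m+1}2q$ and $\zeta_{m+1}=\frac{m+1}2q^*$. By~\eqref{eq:sides}, both $q$ and $q^*$ are at least $t/\rho_{\max}$. Since $f_m=\zeta_m+\zeta_{m+1}$, we obtain~\eqref{eq:goal}.

\emph{Case 3: $d=2m$ and $k=m-1$.} Here $l=m-2$, $\zeta_{m-1}=(m-1)q$ and $\zeta_{m+1}=(m-1)q^*$. Theorem~\ref{thm:middle} states that $\zeta_m\geq q+q^*$. Hence
\[
f_{m-1}=\zeta_{m-1}+\zeta_m\geq mq+q^* .
\]
By~\eqref{eq:sides}, $q\geq t/\rho_{\max}$. If also $q^*\geq t/\rho_{\max}$, then~\eqref{eq:goal} follows. Otherwise $q^*<q$, and~\eqref{eq:sides} forces $j=m$. Then
\[
f_{m-1}=f_m+(m-1)(q-q^*)\geq t,
\]
and~\eqref{eq:goal} follows from~\eqref{eq:rho_l}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:five} and Theorem~\ref{thm:seven}}\label{sec:odd}

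Here we also need lower bounds for ranks. Fix a linear function $\xi$ on $\R^d$ which takes distinct values at the vertices of $P$. For a vertex $v$, let $d^+(v)$ be the largest dimension of a face of $P$ on which $\xi$ attains its minimum at $v$. The face $P$ itself is allowed. Define $d^-(v)$ in the same way with $-\xi$, and put
\[
t_r^\pm:=\#\{v:d^\pm(v)\geq r\}.
\]
The next fact is a dual form of an argument of Hinman~\cite{hinman}.

\begin{proposition}\label{prop:updown}
For every vertex $v$ we have $d^+(v)+d^-(v)\geq d$.
\end{proposition}

\begin{proof}
Let $E$ be the set of edge vectors of $P$ starting at $v$. The polyhedron
\[
\{y\in\R^d:\langle y,e\rangle\geq0\text{ and }\langle y+\xi,e\rangle\geq0\text{ for all }e\in E\}
\]
is non-empty and contains no line, so it has a vertex $y$. Both $y$ and $y+\xi$ attain their minimum over $P$ at $v$. Let $F^+$ and $F^-$ be the faces of $P$ on which they are minimal.

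An edge vector $e\in E$ of $F^+$ satisfies $\langle y,e\rangle=0$, so $\xi(e)\geq0$. Similarly, $\xi(e)\leq0$ for the edge vectors of $F^-$. Thus $d^\pm(v)\geq\dim F^\pm$. Since $y$ is a vertex, the edge vectors of $F^+$ and $F^-$ together span $\R^d$.
\end{proof}

\begin{proposition}\label{prop:triangular}
Let $1\leq i\leq r\leq d-1$ and $s\geq1$. Almost surely,
\[
\operatorname{rank}\big(\theta_{r+1}^s:M^{(r)}_i\to M^{(r)}_{i+s}\big)\geq\frac{t_r^++t_r^-}2 .
\]
\end{proposition}

\begin{proof}
For every vertex $v$ with $d^+(v)\geq r$, choose an $r$-face of $P$ on which $\xi$ is minimal at $v$, and an $(i-1)$-face of it containing $v$. Let $\sigma_v\supset\tau_v$ be the cones over these faces. By~\eqref{eq:ev}, the number $\operatorname{ev}_{\sigma_w}(\theta_{r+1}^se_{\tau_v})$ is non-zero for $v=w$, and it is zero for $\xi(v)<\xi(w)$. These numbers form a non-singular triangular matrix, so the rank is at least $t_r^+$. The same argument applies to $t_r^-$.
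\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $d=5$. By Lemma~\ref{lem:growth}, $M$ is generated in degrees at most $2$, so $h_6(3)=0$. By~\eqref{eq:rank}, $h_r(3)\leq h_{r+1}(3)+h_r(2)$. Put $s_r:=h_r(2)-h_{r+1}(2)$. Proposition~\ref{prop:first}(b) gives
\begin{equation}\label{eq:five_sum}
f_2=h_2(3)\leq\sum_{r=2}^5h_r(2)=4\zeta_2-3s_2-2s_3-s_4 .
\end{equation}

By~\eqref{eq:rank} and Proposition~\ref{prop:triangular}, $2s_r\geq t_r^++t_r^-$ for $r=2,3,4$. By Proposition~\ref{prop:updown}, at every vertex one of the numbers $d^\pm(v)$ is at least $3$. Moreover, either both are at least $2$, or one is at least $4$. Hence
\begin{equation}\label{eq:five_sweep}
2s_3\geq f_0,\qquad s_2+s_4\geq f_0 .
\end{equation}

Next, apply~\eqref{eq:growth} to the module $N$ of Proposition~\ref{prop:second} with $j=3$. Here $r=4$ and $k=0$. The ratios $T_a(4)/T_a(3)$ for $a=0,1,2$ are $5/4$, $4/3$ and $1$. Thus $\zeta_4\leq\frac43\eta_4$. By~\eqref{eq:zeta} and Proposition~\ref{prop:dual}, the same inequality for $C^*$ reads
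\begin{equation}\label{eq:five_dual}
s_2=\eta_2\geq\tfrac34\zeta_1=\tfrac34(f_0-1).
\end{equation}
Inserting~\eqref{eq:five_sweep} and~\eqref{eq:five_dual} into~\eqref{eq:five_sum}, we obtain
\[
f_2\leq4(f_1-f_0+1)-2f_0-\tfrac32(f_0-1),\]
which is~\eqref{eq:five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Let $d=7$, and let $\kappa$ be the rank of $\theta_5^2:M^{(4)}_2\to M^{(4)}_4$. Propositions~\ref{prop:updown} and~\ref{prop:triangular} give $2\kappa\geq f_0$.

Let $N=M^{(4)}/K$ be the module of Proposition~\ref{prop:second} with $j=3$. Then $\dim N_3=\eta_4$, and $\dim\theta_5N_2=\kappa$ by the definition of $K$. Hence the quotient $N':=N/(\theta_5,\theta_6)N$ of $M^{(6)}$ satisfies
\[
\dim N'_3\leq\eta_4-\kappa,\qquad\dim N'_5=h_6(5)=\zeta_5-\eta_5 .
\]
Apply~\eqref{eq:growth} to $N'$ with $r=6$ and $k=0$. The ratios $T_a(5)/T_a(3)$ for $a=0,1,2,3$ are $3/2$, $5/3$, $2$ and $2$. Therefore $\zeta_5-\eta_5\leq2(\eta_4-\kappa)$. Using~\eqref{eq:complex} for $j=3$ and $j=4$, we get
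\[
\zeta_5\leq\zeta_3+\zeta_4-\eta_3-2\kappa .
\]
Since $\eta_2\leq\zeta_1=f_0-1$, it follows that
\begin{align*}
2f_3-f_2-f_4&=\zeta_3+\zeta_4-\zeta_2-\zeta_5\\
&\geq2\kappa+\eta_3-\zeta_2=2\kappa-\eta_2-\beta(C)\geq1-\beta(C).
\end{align*}
The left-hand side is the same for $P$ and $P^*$. This proves the first assertion.

Suppose now that the $3$-skeleton of $P$ is a simplicial complex, and let $B$ be its Stanley--Reisner ring. Let $v_i\in\R^n$ generate the rays of $C$, and let $X_i\in B$ be the corresponding variables. A linear form $\chi$ acts on $B$ as $\sum_i\chi(v_i)X_i$.

By the proof of Proposition~\ref{prop:basis}, the relations~\eqref{eq:relation} define $M$. For $\dim\tau\leq4$, send $e_\tau$ to $\prod_{v_i\in\tau}X_i$, multiplied by the volume of the parallelepiped spanned by these $v_i$. Send the other generators to $0$. This respects~\eqref{eq:relation}, so it defines a homomorphism $M\to B$. It is surjective, because the square-free monomials generate $B$ over $R$. Comparing dimensions by Proposition~\ref{prop:basis}, we see that it is bijective in degrees at most $4$.

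The skeleton is Cohen--Macaulay, and $\theta_1,\dots,\theta_4$ is a linear system of parameters by~\eqref{eq:general}. So it is a regular sequence on $B$, see~\cite[Chapters~II and~III]{stanley}. Hence $\theta_4$ is injective on $M^{(3)}_2$. This means that $\eta_3=h_3(2)=\zeta_2-\eta_2$, that is, $\beta(C)=0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:growth}}\label{sec:lemma}

The proof rests on the intersection cohomology of fans, introduced in~\cite{BBFK,BL}. A fan is regarded as a topological space whose open sets are its subfans. We give linear functions degree $1$, so our degrees are half of those in~\cite{karu}.

\begin{theorem}[Hard Lefschetz theorem]\label{thm:karu}
Let $\Phi$ be a complete fan in $\R^d$ with a strictly convex conewise linear function $\ell$. There is a flabby sheaf $\cL$ of finitely generated, non-negatively graded modules over the conewise polynomial functions on $\Phi$ with the following properties.
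\begin{enumerate}
\item[(a)] The stalk at $\{0\}$ is $\R$. The stalk at a cone $\sigma$ is a free module over the polynomials on $\lin\sigma$.
\item[(b)] Let $H$ be the quotient of $\cL(\Phi)$ by the multiples of the global linear functions. Then $H$ is concentrated in degrees $0,\dots,d$, and $\ell^{d-2a}:H_a\to H_{d-a}$ is bijective for $0\leq a\leq d/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is~\cite[Theorem~0.1 and Section~1.2]{karu}.
\end{proof}

Suppose that $A$ is invertible and $A_dC=\R^d$. Then $\ker A_d$ contains an interior point $x$ of $C$. Every line parallel to $x$ meets $C$ in a ray, so $A_d$ identifies $\Sigma$ with a complete fan in $\R^d$. Choose the sign of $\ell:=\pm\theta_n$ so that $\ell(x)>0$. On this fan, $\ell$ is a strictly convex conewise linear function with epigraph $C$. The global linear functions are spanned by $\theta_1,\dots,\theta_d$. Thus Theorem~\ref{thm:karu} applies, and $L:=\cL(\Sigma)$ is a graded module over $R=\R[\theta_1,\dots,\theta_d,\ell]$.

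\vskip 6pt
\emph{Step 1: a homomorphism $L\to M$.}
For a subfan $\Delta\subset\Sigma$, let $M(\Delta)$ be the projection of $M$ on the components indexed by $\Delta$. The generators $e_\tau$ with $\tau\notin\Delta$ project to zero. As in Proposition~\ref{prop:basis}, we get
\[
M(\Delta)=\bigoplus_{\tau\in\Delta}R_\tau e_\tau ,
\]
and restriction to a smaller subfan deletes summands. Hence $\Delta\mapsto M(\Delta)$ is a flabby sheaf. Its stalk at $\sigma$ is a module over the polynomials on $\lin\sigma$.

We construct a degree-preserving morphism $\varphi$ from $\cL$ to this sheaf by induction on the cones. At $\{0\}$, send $1$ to $e_{\{0\}}$. Suppose that $\varphi$ is defined on the fan $\partial\sigma$ of proper faces of $\sigma$. The stalk $\cL_\sigma$ is free, and the stalk of $M$ at $\sigma$ maps onto $M(\partial\sigma)$. So the composition $\cL_\sigma\to\cL(\partial\sigma)\to M(\partial\sigma)$ lifts to that stalk. Passing to global sections gives an $R$-linear map $\varphi:L\to M$.

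\vskip 6pt
\emph{Step 2: this homomorphism is surjective.}
We claim that for every $\sigma\in\Sigma$ there is a section $s_\sigma\in L$ of degree $\dim\sigma$ such that $\varphi(s_\sigma)=e_\sigma$, and $s_\sigma$ vanishes at all other cones of dimension at most $\dim\sigma$. For $\sigma=\{0\}$, extend the section $1$ by flabbiness.

For the induction step, take $\tau\lessdot\sigma$ and put $\chi:=\langle u_{\sigma/\tau},\cdot\rangle$. Since $\chi$ vanishes on $\tau$, the section $\chi s_\tau$ vanishes at all cones of dimension less than $\dim\sigma$. Let $\Delta$ be the subfan of cones of dimension at most $\dim\sigma$. The germ of $\chi s_\tau$ at $\sigma$, together with zero germs at all other cones of $\Delta$, is then a section over $\Delta$. Extend it to a homogeneous section $s_\sigma\in L$.

By~\eqref{eq:relation}, the germs of $\chi e_\tau$ and $e_\sigma$ at $\sigma$ coincide. So $\varphi(s_\sigma)$ and $e_\sigma$ agree on $\Delta$. The kernel of $M\to M(\Delta)$ lies in degrees greater than $\dim\sigma$. Hence $\varphi(s_\sigma)=e_\sigma$, which proves the claim.

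\vskip 6pt
\emph{Step 3: the growth estimate.}
Let $J:=(\theta_1,\dots,\theta_d)\subset R$. By Theorem~\ref{thm:karu}(b), the $\R[\ell]$-module $L/JL$ has homogeneous generators of degrees $a_i\leq d/2$ which are annihilated by $\ell^{d+1-2a_i}$. By Step~2 and Nakayama's lemma, $M$ is generated in degrees at most $d/2$. The module $M$ does not depend on $A$, so this proves the first assertion of the lemma.

Let $N$ be a graded quotient of $M^{(r)}$. The associated graded module $\bigoplus_{t\geq0}J^tN/J^{t+1}N$ has the same Hilbert function as $N$. It is a module over
\[
R':=\R[\theta_{r+1},\dots,\theta_d,\ell],
\]
and it is generated by $N/JN$, which is a quotient of $L/JL$. Adding the generators one at a time gives a filtration with cyclic factors. Each factor has the form $R'/I$ with the generator in some degree $a\leq d/2$, where $I$ is a homogeneous ideal containing $\ell^{d+1-2a}$.

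Fix a monomial order. The monomials outside the initial ideal of $I$ form a basis of $R'/I$ and are closed under division. So they form an order ideal in the product of chains
\[
\{0,1,2,\dots\}^{k+1}\times\{0,1,\dots,d-2a\}.
\]
This poset has $T_a(j)$ elements of rank $j-a$.

A product of finite chains has the normalized matching property~\cite{anderson,harper}. That is, the proportion of a level occupied by an order ideal does not increase with the rank. Truncating the infinite chains at $j'$, we conclude that each factor $N^\circ$ satisfies
\[
\frac{\dim N^\circ_{j'}}{T_a(j')}\leq\frac{\dim N^\circ_j}{T_a(j)},\qquad a\leq j\leq j' .
\]
Summing over the factors gives~\eqref{eq:growth}. \hfill$\Box$

\end{document}
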